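\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}

\title{Cosmic Hysteresis as an Attractor in Stable \textit{f(R)} Bounce Models: An Analytic Study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when cosmic hysteresis can continue forever in ghost-free, tachyon-free $f(R)$ gravity with a canonical scalar field, keeping the full back-reaction of the field. The effect has been reported numerically for flat exponential and power-law bounces. We show that $\oint p\,d(a^3)$ vanishes for these bounces once the gravitational equations are imposed, and that no regular flat or open universe cycles indefinitely, whatever the potential. Our main result concerns closed universes. Given a self-similar cyclic history, with arbitrary growth factor and arbitrarily deep contractions, we reconstruct a smooth positive potential for which an arbitrarily close history is an attractor of the homogeneous and isotropic dynamics. The same potential works for every stable $f$, including general relativity and $R+\alpha R^2$ with $\alpha>0$. For an open set of initial data, the universe passes through infinitely many nonsingular cycles of geometrically growing size, and the work per cycle is negative with an explicit asymptotic value. Unending hysteresis is therefore possible in these theories if and only if the spatial curvature is positive.
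\end{abstract}

\section{Introduction}

Standard cosmology describes the expansion of the universe accurately, but traces it back to a singularity and does not explain the direction of time. Cyclic models replace the single beginning by a sequence of bounces and turnarounds. Tolman observed that a viscous fluid would make each cycle larger than the last \cite{Tolman}. Kanekar, Sahni and Shtanov found that a scalar field can do the same without dissipation, because its pressure differs between contraction and expansion \cite{KSS}. This \emph{cosmic hysteresis} was developed in \cite{ST}, connected with attractors and the arrow of time in \cite{SST}, and studied for braneworld and loop quantum bounces in \cite{CB,DS}.

Modified gravity is a natural place to look for the effect, since $f(R)$ can be reconstructed from a prescribed bounce \cite{Bamba}. Sanyal reported hysteresis in flat $R+\alpha R^2$ gravity \cite{S1}. Sanyal, Dhankar, Munyeshyaka, Islam and Rahaman integrated a scalar field on flat exponential and power-law bounces, and concluded that hysteresis and an arrow of time are generic in reconstructed $f(R)$ models \cite{S2}. A similar conclusion was later drawn for $f(T)$ gravity \cite{S3}. The evidence for sustained hysteresis in this literature comes from approximations or from numerical runs over finitely many cycles.

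Related results are known for Einstein gravity. A closed universe with a massive scalar has perpetually bouncing solutions, which appear to form a fractal set of measure zero \cite{Page,KKT}. Islands of regular motion have been found numerically for shallow potentials \cite{TT}, and stable cycles of fixed size occur for a fluid with $-1<w<-1/3$ and a negative cosmological constant \cite{Graham}. Bounces caused by spatial curvature were not expected to support hysteresis \cite{ST,SST}. Burwig and Easson showed that nonstatic flat and open universes cannot be geodesically complete and obey the averaged null energy condition \cite{BE}. Their theorem does not exclude future cycles in $f(R)$ gravity, where the geometry can violate that condition even though the matter obeys it. Flat cyclic $f(R)$ models have been studied in \cite{PS}.

In this work we decide whether hysteresis can last forever, for an open set of initial data, in a stable $f(R)$ theory. Theorem~\ref{thm:nogo} shows that it cannot in a flat or open universe, where no regular solution has infinitely many cycles. Theorem~\ref{thm:main} shows that it can in a closed universe, for every stable $f$, and that the shape of the cycles can be prescribed to any accuracy. To our knowledge this is the first proof of an attractor with infinitely many growing cycles for a canonical scalar field, in $f(R)$ gravity or in general relativity. All arguments are analytic.

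\section{Theoretical Framework}

\subsection{Action and Stability Conditions in $f(R)$ Gravity}

In units with $8\pi G=1$, the action is
\begin{equation}
\int d^4x\sqrt{-g}\left[\tfrac12 f(R)-\tfrac12(\partial\phi)^2-V(\phi)\right].
\end{equation}
Write $F=f_R$ and $U=\frac12(RF-f)$. We normalize $f(0)=0$ and $F(0)=1$, which absorbs a constant into $V$ and fixes Newton's constant.

We call $f$ \emph{stable} if it is smooth on an open interval $I\ni0$ and satisfies $F>0$ and $f_{RR}>0$ there. These are the usual conditions for the absence of ghosts and tachyons \cite{DFT}. We also count $f=R$, with $I=\mathbb R$, as stable. Since $U(0)=0$ and $U_R=\frac12Rf_{RR}$, a stable theory has $U\ge0$ on $I$.

A solution is \emph{regular} if it exists on some interval $[t_0,\infty)$ and $R(t)$ stays in a compact subset of $I$. Then $F$ lies between two positive constants.

\subsection{FLRW Background and Modified Friedmann Equations}

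For an FLRW metric with scale factor $a$, Hubble rate $H=\dot a/a$ and spatial curvature $k\in\{-1,0,1\}$, the equations are
\begin{align}
R&=6\left(\dot H+2H^2+k/a^2\right),\label{eq:R}\\
3F\left(H^2+k/a^2\right)+3H\dot F&=\rho+U,\label{eq:F1}\\
-2F\left(\dot H-k/a^2\right)&=\ddot F-H\dot F+\rho+p.\label{eq:F2}
\end{align}
Initial data are always homogeneous and isotropic, and satisfy the constraint \eqref{eq:F1}.

\subsection{Scalar Field and Work Integral}

The field has $\rho=\frac12\dot\phi^2+V$ and $p=\frac12\dot\phi^2-V$, and obeys
\begin{equation}
\ddot\phi+3H\dot\phi+V_\phi=0,\qquad \dot\rho=-3H(\rho+p).\label{eq:KG}
\end{equation}
A \emph{loop} is an interval $[t_1,t_2]$ with $a(t_1)=a(t_2)$. Since $d(\rho a^3)=-p\,d(a^3)$, the work over a loop is
\begin{equation}
W=\oint p\,d(a^3)=-a(t_1)^3\left[\rho(t_2)-\rho(t_1)\right].\label{eq:W}
\end{equation}
Hysteresis means $W\ne0$ \cite{KSS,ST}.

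\subsection{Exponential and Power-Law Bounce Models}

The models of \cite{S2} are $a=a_0e^{\beta t^2}$ and $a=a_0(t^2+t_0^2)^n$. Each has one bounce and no turnaround, and its loops are the intervals $[-t,t]$.

\begin{proposition}\label{prop:even}
Let $f$ be any smooth function. If a solution of \eqref{eq:R}--\eqref{eq:KG} has $a(-t)=a(t)$, then $\rho$ and $p$ are even, and $W=0$ on every loop $[-t,t]$.
\end{proposition}

\begin{proof}
By \eqref{eq:R}, $R$ is even, and hence so are $F$, $U$, $\ddot F$ and $H\dot F$. Equations \eqref{eq:F1} and \eqref{eq:F2} show that $\rho$ and $\rho+p$ are even. Now use \eqref{eq:W}.
\end{proof}

Nonzero work on these backgrounds can therefore belong only to a test field. Even a test field gives $W=0$ if $\dot\phi(0)=0$, because $\phi(-t)$ then solves the same initial value problem as $\phi(t)$. Self-consistent hysteresis requires an asymmetric scale factor.

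\subsection{Self-Similar Bounce Models}

A \emph{cyclic profile} is a smooth function $\bar a:(0,\infty)\to(0,\infty)$ with three properties:
\begin{itemize}
\item $\bar a(\bar\Gamma t)=\bar\Gamma\bar a(t)$ for some $\bar\Gamma>1$;
\item $\dot{\bar a}$ has exactly two zeros in each period $[t,\bar\Gamma t)$, both simple;
\item $-2(1+\dot{\bar a}^2)<\bar a\ddot{\bar a}<1+\dot{\bar a}^2$.
\end{itemize}
The product $\bar a\ddot{\bar a}$ is periodic in $\ln t$. Any function with the first two properties therefore acquires the third when multiplied by a small constant. An example is
\begin{equation}
\bar a=c\,t\exp\left[\mu\sin(\omega\ln t)\right],\qquad \mu\omega>1,\qquad \bar\Gamma=e^{2\pi/\omega},
\end{equation}
with $\omega>0$ and $c>0$ small. Its growth factor is arbitrary, and its contractions become arbitrarily deep as $\mu$ increases.

For $f=R$ and $k=1$, the reconstruction of Ellis and Madsen \cite{EM} gives
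\begin{equation}
\dot{\bar\phi}^2=\frac{2(1+\dot{\bar a}^2-\bar a\ddot{\bar a})}{\bar a^2}>0,\qquad
\bar V(\bar\phi)=\frac{2+2\dot{\bar a}^2+\bar a\ddot{\bar a}}{\bar a^2}>0.\label{eq:EM}
\end{equation}
Fix a turnaround time $\bar t$, take $\bar\phi$ increasing with $\bar\phi(\bar t)=0$, and put $\bar\Delta=\bar\phi(\bar\Gamma\bar t)$. Then $\bar V$ is smooth on $\mathbb R$. This procedure supplies one solution and gives no stability, so we will have to modify $\bar V$.

\section{Scalar Field Dynamics and Bounce Conditions}

\subsection{Bounces and Turnarounds in Flat and Open Models}

At $H=0$ the constraint reads $\rho+U=3kF/a^2$. For $k\le0$ and stable $f$ this forces $\rho\le0$, which excludes, for example, the data with $H=0$, $\rho>0$ and $\alpha>0$ used in \cite{S1}. If $V$ takes negative values, $H$ can change sign. The next theorem shows that it cannot do so indefinitely.

\begin{theorem}\label{thm:nogo}
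Let $f$ be stable, $k\le0$, and $V$ arbitrary. On every regular solution, either $H\ge0$ for all large $t$ or $H<0$ for all large $t$. The same holds for any conserved matter with $\rho+p\ge0$.
\end{theorem}

\begin{proof}
Introduce the Einstein-frame scale factor and Hubble rate,
\begin{equation}
b=\sqrt F\,a,\qquad K=F^{-1/2}\Big(H+\frac{\dot F}{2F}\Big),\qquad \dot b=\sqrt F\,Kb,\label{eq:K}
\end{equation}
and the nonnegative quantities
\[
Z=\frac{3\dot F^2}{4F}-\frac{kF}{a^2},\qquad Q=U+3FH^2-\frac{3kF}{a^2}.
\]
Equations \eqref{eq:F2} and \eqref{eq:F1} become
\begin{equation}
\dot K=-F^{-3/2}\left[\tfrac12(\rho+p)+Z\right]\le0,\qquad \rho=6F^{3/2}HK-Q.\label{eq:Kdot}
\end{equation}
Together with \eqref{eq:KG} they give, wherever $K\ne0$,
\begin{equation}
\frac{d}{dt}\,\frac{\rho}{K}=\frac{\rho Z-\frac12Q(\rho+p)}{F^{3/2}K^2}.\label{eq:mono}
\end{equation}

\emph{Step 1: $k/a^2$, $H$ and $\dot H$ are bounded.}
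Let $k=-1$ and suppose that $K<0$ at some time. Then $K$ stays below a negative constant, so $b\to0$. By \eqref{eq:Kdot}, $\dot K\le-\sqrt F/b^2$, and hence
\[
\frac{d}{dt}\left(K^2-b^{-2}\right)=2K\left(\dot K+\sqrt F/b^2\right)\ge0 .
\]
Thus $K^2b^2\ge1-Cb^2$ for a constant $C$, and $\dot b$ is eventually below a negative constant. Then $b$ vanishes in finite time, which is impossible. So $K\ge0$, $b$ is nondecreasing, and $1/a^2$ is bounded.

For either value of $k$ we now have $|\dot H+2H^2|\le C$ by \eqref{eq:R}. This bounds $H$ above. It also bounds $H$ below, since $H<-\sqrt C$ would give $\dot H\le-H^2$ and blow-up in finite time. Hence $\dot H$ is bounded too.

\emph{Step 2: limits.}
We have $\dot F=2F^{3/2}K-2FH$ with $F$ bounded, so $K$ cannot tend to $-\infty$. It therefore has a finite limit $K_\infty$, and $\int^\infty Z\,dt<\infty$ by \eqref{eq:Kdot}. The same formula shows that $\dot F$ is bounded and uniformly continuous. The function $k/a^2$ has bounded derivative, so $Z$ is uniformly continuous. An integrable, uniformly continuous function tends to zero. Hence
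\[
\dot F\to0,\qquad k/a^2\to0,\qquad H-\sqrt F\,K\to0 .
\]
If $K_\infty\ne0$, then $H$ eventually has the sign of $K_\infty$. If $K$ vanishes from some time on, then so do $Z$, $\dot F$ and $H$. The remaining case is $K>0$ with $K\to0$ and $H\to0$.

\emph{Step 3: the remaining case.}
Since $H\to0$, there are times $t_j\to\infty$ with $\dot H(t_j)\to0$. Then $R(t_j)\to0$, so $Q(t_j)\to0$ and $\rho(t_j)\to0$. By \eqref{eq:KG} and \eqref{eq:Kdot}, $\dot\rho\le-6F^{3/2}|H|\dot K$. Integrating from $t$ to $t_j$ and letting $j\to\infty$ gives
\begin{equation}
-\frac{\rho(t)}{K(t)}\le6\sup_{[t,\infty)}F^{3/2}|H|\longrightarrow0\qquad(t\to\infty).\label{eq:small}
\end{equation}
Suppose that $H(t_1)<0$. Then $\rho(t_1)<0$ by \eqref{eq:Kdot}. By \eqref{eq:mono}, $\rho/K$ cannot increase while it is negative, so $-\rho/K$ stays above a positive constant for $t\ge t_1$. This contradicts \eqref{eq:small}. Hence $H\ge0$.
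\end{proof}

No periodicity is assumed, so the theorem also excludes cycles whose size or duration changes.

\subsection{Scalar Field Evolution in Closed Models}

From now on $k=1$. Until Section~\ref{sec:fR} we take $f=R$. With $u=|\dot\phi|$, the state $z=(\rho,H)$ satisfies
\begin{equation}
\dot\rho=-3Hu^2,\qquad \dot H=a^{-2}-\tfrac12u^2,\qquad a^{-2}=\tfrac13\rho-H^2,\qquad u^2=2(\rho-V).\label{eq:GR}
\end{equation}
A \emph{pass} is a finite piece of orbit on which $u$ is bounded away from zero. On a pass we use the distance $s$ travelled by $\phi$ as the independent variable:
\begin{equation}
\frac{d\rho}{ds}=-3Hu,\qquad \frac{dH}{ds}=\frac1{a^2u}-\frac u2,\qquad \frac{dt}{ds}=\frac1u.\label{eq:pass}
\end{equation}
These equations do not contain $V_\phi$. We may therefore allow $V$ to have jumps for the moment, with $z$ continuous across them. All Jacobians below act on $y=(\delta\rho,-\delta H)^T$.

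\begin{lemma}\label{lem:pass}
The map from the initial to the final state of a pass is smooth. Its Jacobian has positive entries and determinant $(a_{\rm in}/a_{\rm out})^5$. As long as $V$ and $1/u$ stay uniformly bounded, the map depends continuously in $C^1$ on the length of the pass and on $V\in L^1$, and it tends to the identity as the length tends to zero.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:pass} is smooth in $(z,V)$ for $u>0$. Gronwall's inequality, applied to \eqref{eq:pass} and to its linearization, gives the continuity statements. The linearization is
\[
\frac{dy}{ds}=\begin{pmatrix}-3H/u&3u\\[3pt] \dfrac1{6u}+\dfrac1{a^2u^3}&-2H/u\end{pmatrix}y .
\]
The off-diagonal entries are positive, so the fundamental matrix has positive entries for $s>0$. The trace is $-5H/u=-5\,d\ln a/ds$, which gives the determinant.
\end{proof}

A positive $2\times2$ matrix has real eigenvalues. To make perturbations rotate, we reflect the field from a steep ramp. Softening a wall to stabilize an orbit is an idea known from the theory of billiards \cite{TR}.

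\begin{lemma}\label{lem:ramp}
Fix $\ell>0$ and $z_1=(\rho_1,H_1)$ with $a_1^{-2}=\frac13\rho_1-H_1^2>0$. Let the field arrive in the state $z_1$ at the foot of the ramp
\begin{equation}
V=\rho_1-\nu+\frac{x}{\lambda\sqrt\nu},\qquad \lambda=\frac{\ell a_1^2}{\sqrt2},\label{eq:ramp}
\end{equation}
where $x\ge0$ is the field distance into the ramp. For small $\nu>0$, the field returns to the foot with nonzero speed after a time $O(\nu)$, and $z=z_1+O(\nu)$ throughout. With the ramp held fixed, the Jacobian of the reflection at $z_1$ is
\begin{equation}
\Lambda(\ell)+O(\nu),\qquad \Lambda(\ell)=\begin{pmatrix}1&0\\-\ell&1\end{pmatrix}.
\end{equation}
The estimates are locally uniform in $z_1$.
\end{lemma}

\begin{proof}
Put $t=\nu\hat t$, $x=\nu^{3/2}\xi$, $\rho=\rho_1+\nu r$ and $H=H_1+\nu h$. Equations \eqref{eq:KG} and \eqref{eq:GR} become
\[
\xi_{\hat t\hat t}=-\lambda^{-1}-3\nu H\xi_{\hat t},\qquad
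r_{\hat t}=-3\nu H\xi_{\hat t}^2,\qquad
h_{\hat t}=\tfrac13\rho-H^2-\tfrac12\nu\xi_{\hat t}^2 ,
\]
with $\xi=0$ and $\xi_{\hat t}=\sqrt{2(1+r)}$ initially. This system is smooth in $\nu$ at $\nu=0$. There $r$ is constant, $h_{\hat t}=a_1^{-2}$, and $\xi$ returns transversally to zero at $\hat t=2\lambda\sqrt{2(1+r)}$. The reflection is therefore
\[
(r,h)\longmapsto\left(r,\;h+2\lambda a_1^{-2}\sqrt{2(1+r)}\right)+O(\nu)
\]
in $C^1$ near $(0,0)$. At $r=0$ the derivative of the second component with respect to $r$ is $\sqrt2\lambda a_1^{-2}=\ell$. Since $\rho$ and $H$ were scaled by the same factor, the Jacobian in $(\rho,H)$ is the same. Passing to $y$ changes the sign of the off-diagonal entry.
\end{proof}

A steep ramp thus leaves the state almost unchanged, while it shears neighbouring orbits by an amount that we can choose.

\section{Thermodynamic Hysteresis in Reconstructed Closed Bounce Models}

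\begin{theorem}\label{thm:main}
Let $\bar a$ be a cyclic profile and let $\epsilon>0$. There are constants $\Gamma>1$ and $\Delta>0$, a smooth potential $V>0$ with
\begin{equation}
V(\phi+\Delta)=\Gamma^{-2}V(\phi),\label{eq:Vscale}
\end{equation}
and a closed solution $(a_*,\phi_*)$ of Einstein gravity with this potential, such that
\[
a_*(\Gamma t)=\Gamma a_*(t),\qquad |\Gamma-\bar\Gamma|<\epsilon,\qquad \|a_*-\bar a\|_{C^1[\bar t,\bar\Gamma\bar t]}<\epsilon .
\]
This solution has one turnaround and one bounce per period. Let $\rho_*$ be its density, $t_*$ a turnaround time, and $t_*^+$ the first later time at which $a_*$ regains the value $a_*(t_*)$.

For every stable $f$, the closed universe with potential $V$ has a nonempty open set of initial data whose solutions have the following properties.
\begin{enumerate}
\item[(i)] They are regular and future geodesically complete, and $R\to0$.
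\item[(ii)] As $n\to\infty$, $\Gamma^{-n}a(\Gamma^nt)\to a_*(t)$ in $C^1$ and $\Gamma^{2n}\rho(\Gamma^nt)\to\rho_*(t)$ uniformly, on compact subsets of $t>0$.
\item[(iii)] There are loops $[t_n,t_n^+]$, each starting at a local maximum of $a$ and containing a bounce, with $\Gamma^{-n}t_n\to t_*$ and $\Gamma^{-n}t_n^+\to t_*^+$. Their sizes and their work $W_n$ satisfy
\begin{equation}
\frac{a(t_{n+1})}{a(t_n)}\longrightarrow\Gamma,\qquad
\frac{W_n}{a(t_n)}\longrightarrow-3\,\dot a_*(t_*^+)^2<0.\label{eq:main}
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies the next four subsections. Its starting point is that $\rho$ has a local minimum at a turnaround. A narrow well in $V$ can therefore admit the field just before the turnaround, reflect it twice, and release it just afterwards. The two reflections are used to stabilize the cycle.

\subsection{Reconstruction of the Potential}

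Let $\bar z=(\bar\rho,0)$ be the state of the solution \eqref{eq:EM} at $\bar t$, and put $v=\bar V(0)$. Let $\zeta(s)=(\rho_0(s),H_0(s))$ solve \eqref{eq:pass} with $V\equiv v$ and $\zeta(0)=\bar z$. By uniqueness, $\rho_0$ is even and $H_0$ is odd. The turnaround is nondegenerate, so $dH_0/ds<0$ near $s=0$, and $\rho_0$ increases strictly with $|s|$ there. For small $d>0$ choose $B$ with
\begin{equation}
\rho_0(d/2)<B<\rho_0(3d/2).\label{eq:B}
\end{equation}
Take parameters $\ell_R,\ell_L>0$ and a small $\nu>0$. We build the potential and one orbit together.

\begin{enumerate}
\item Put $V=v$ on the \emph{floor} $[0,d]$. Start the field at $\phi=0$, moving right, in the state $\zeta(-3d/2)$. It reaches $\phi=d$ in the state $\zeta(-d/2)$.

\item On $[d,d+w_R]$ attach the ramp \eqref{eq:ramp} for this arrival state, with $\ell=\ell_R$, and end it where $V=B$. Its width is $w_R=O(\sqrt\nu)$. By \eqref{eq:B} and Lemma~\ref{lem:ramp}, the field turns below the top. It recrosses the floor and reaches $\phi=0$ in the state $\zeta(d/2)+O(\nu)$.

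\item On $[-w_L,0]$ attach the ramp for this second arrival state, with $\ell=\ell_L$, rising to the left and ending at height $B$. Again $w_L=O(\sqrt\nu)$. The field is reflected and reaches $\phi=d$ in the state $\zeta(3d/2)+O(\nu)$.

\item Now $\rho$ exceeds $B$ by a margin independent of $\nu$. By Lemma~\ref{lem:pass}, the field passes over the right ramp and leaves it in the state $\zeta(3d/2)+O(\sqrt\nu)$. In the same way, followed backwards from its start, it has come over the left ramp from a state $z_-=\zeta(-3d/2)+O(\sqrt\nu)$ at $\phi=-w_L$.

\item After the right ramp attach an \emph{outer piece} of length $L$, on which $V(\phi)=\bar V(\phi-d-w_R)$. Let $z_+$ be the state at its end.
\end{enumerate}

We choose $L$ so that the orbit closes up to scale. Put $\chi=H/\sqrt\rho$. The solution \eqref{eq:EM}, started at $\bar z$, reaches its next turnaround after the distance $\bar\Delta$, in the state $(\bar\Gamma^{-2}\bar\rho,0)$. There $\chi=0$ and $d\chi/ds<0$. For $d$ small and then $\nu$ small, both $z_-$ and the state entering the outer piece are close to $\bar z$. The implicit function theorem therefore gives $L$ near $\bar\Delta$ with $\chi(z_+)=\chi(z_-)$. Writing $\rho_\pm$ for the densities of $z_\pm$, define
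\begin{equation}
\Gamma=\sqrt{\rho_-/\rho_+},\qquad \Delta=w_L+d+w_R+L,\qquad S=\operatorname{diag}(\Gamma^2,\Gamma).
\end{equation}
Then $Sz_+=z_-$. Extend $V$ to $\mathbb R$ by \eqref{eq:Vscale}. It is positive, and it is smooth apart from at most four jumps per period, at the ends of the ramps.

By \eqref{eq:Vscale}, the Einstein equations have the symmetry
\begin{equation}
\big(a(t),\phi(t)\big)\longmapsto\big(\Gamma a(t/\Gamma),\ \phi(t/\Gamma)+\Delta\big).\label{eq:sym}
\end{equation}
Fix $\phi_s$ in the middle of the outer piece. Let $P$ be the map that evolves $z$ from $\phi=\phi_s$ to $\phi=\phi_s+\Delta$, with $\dot\phi>0$ at both ends, and then applies $S$. Our orbit gives a fixed point of $P$. If $T$ is the transit time of a fixed point, choose the origin of time so that $\phi_s$ is crossed at $t=T/(\Gamma-1)$. The solution then extends by \eqref{eq:sym} to all $t>0$ and obeys $a(\Gamma t)=\Gamma a(t)$.

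Let $\nu\to0$ and then $d\to0$. The time spent on the floor and ramps tends to zero, and the state there tends to $\bar z$. The outer pass tends to that of \eqref{eq:EM}. Hence $\Gamma\to\bar\Gamma$, and $T$ tends to the corresponding transit time of \eqref{eq:EM}. Since $a$ and $\dot a$ are continuous functions of $z$, the scale factor tends to $\bar a$ in $C^1[\bar t,\bar\Gamma\bar t]$.

For $d$ and then $\nu$ small, $H$ has exactly two zeros per period, both simple. In the well it vanishes only on the middle crossing of the floor. On the outer piece it starts negative, ends positive, and is decreasing near both ends, so it has no zero near them. On the rest of that piece it is $C^1$-close to the Hubble rate of $\bar a$, and has a single simple zero.

The limit $\nu\to0$ of the orbit does not depend on $\ell_R$ or $\ell_L$. We now fix $d$ so small that the preceding statements hold, that this limit meets the bounds of Theorem~\ref{thm:main} with $\epsilon/2$ in place of $\epsilon$, and that $\Gamma_d=\lim_{\nu\to0}\Gamma>1$.

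\subsection{Attraction in Einstein Gravity}

By Lemmas~\ref{lem:pass} and \ref{lem:ramp}, the Jacobian of $P$ at its fixed point is conjugate to a matrix that tends, as $\nu\to0$, to
\begin{equation}
A=S_d\,M_o\,M_3\,\Lambda(\ell_L)\,M_2\,\Lambda(\ell_R)\,M_1,\qquad S_d=\operatorname{diag}(\Gamma_d^2,\Gamma_d).
\end{equation}
Here $M_1,M_2,M_3$ belong to the three crossings of the floor and $M_o$ to the outer piece. They have positive entries and do not depend on $\ell_R$ or $\ell_L$. The two passes over the ramps contribute the identity in the limit. The scale factor grows by $\Gamma_d$ in one period, so
\[
\det A=\Gamma_d^{3}\,\Gamma_d^{-5}=\Gamma_d^{-2}.
\]
Put $N=M_1S_dM_oM_3\Lambda(\ell_L)M_2$. Its entries are positive at $\ell_L=0$, and we fix $\ell_L>0$ so small that they remain positive. By cyclicity of the trace,
\[
\tr A=\tr\big(N\Lambda(\ell_R)\big)=\tr N-\ell_RN_{12}.
\]
Choose
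\begin{equation}
\ell_R=\frac{\tr N}{N_{12}}>0 .
\end{equation}
Then $\tr A=0$, and the eigenvalues of $A$ are $\pm i/\Gamma_d$. Fix $\nu$ so small that the Jacobian of $P$ has both eigenvalues inside the unit circle and the bounds of Theorem~\ref{thm:main} hold.

It remains to remove the jumps. At every crossing of a jump, $\rho$ strictly exceeds both one-sided limits of $V$. The two turning points of $\phi$ lie in the interiors of the ramps. Smooth $V$ in a $\delta$-neighbourhood of each jump, keeping its values between the infimum and supremum of $V$ on that neighbourhood, and extend by \eqref{eq:Vscale}. For small $\delta$ this changes $V$ only on passes, and by $O(\delta)$ in $L^1$. By Lemma~\ref{lem:pass}, the new return map tends to the old one in $C^1$ on a fixed neighbourhood of the fixed point as $\delta\to0$.

Since $1$ is not an eigenvalue, the new map has a nearby fixed point $z_*$, and its eigenvalues are still inside the unit circle. The jumps lie where $H\ne0$, so $H$ still has exactly two simple zeros per period. We fix such a $\delta$, small enough to preserve the $\epsilon$-bounds, and keep the names $V$ and $P$. This defines the potential and the solution $(a_*,\phi_*)$ of Theorem~\ref{thm:main}. Neither depends on $f$.

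Finally, there are a norm, a number $\theta\in(\Gamma^{-1},1)$ and a radius $r_0>0$ such that
\begin{equation}
|P(z)-z_*|\le\theta\,|z-z_*|\qquad\text{for }|z-z_*|\le r_0.\label{eq:contract}
\end{equation}

\subsection{Attraction in $f(R)$ Gravity}\label{sec:fR}

Let $f\ne R$ be stable. The theory has an extra scalar mode, whose oscillations become ever faster compared with the cycles. We must show that the cycles do not amplify it.

Use the Einstein frame \cite{DFT}, with $b$ and $K$ as in \eqref{eq:K} and
\[
F=e^{\gamma\sigma},\qquad\gamma=\sqrt{2/3},\qquad d\tau=\sqrt F\,dt,\qquad \Pi=F^{-3/2}\dot\phi .
\]
The potential of $\sigma$ is
\[
\mathcal U=U/F^2=\tfrac12m^2\sigma^2+O(\sigma^3),\qquad m^2=\frac1{3f_{RR}(0)} .
\]
We take $\sigma$ initially in a fixed neighbourhood of zero on which $\mathcal U\ge\frac14m^2\sigma^2$.

To describe the $n$th cycle, shift $\phi$ by $n\Delta$ and measure $\tau$ and $b$ in units of $\Gamma^n$. Put $\eta=\Gamma^{-n}$, and let a prime denote $d/d\tau$. By \eqref{eq:Vscale}, the field equations become
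\begin{gather}
\phi'=F\Pi,\quad \Pi'=-3K\Pi-F^{-2}V_\phi,\quad b'=Kb,\quad K'=b^{-2}-\tfrac12F\Pi^2-\tfrac12\sigma'^2,\label{eq:slow}\\
\sigma''+3K\sigma'+\eta^{-2}\mathcal U_\sigma=J,\qquad J=\gamma\left(2F^{-2}V-\tfrac12F\Pi^2\right),\label{eq:fast}\\
3K^2+3b^{-2}=\tfrac12F\Pi^2+F^{-2}V+E,\qquad E=\tfrac12\sigma'^2+\eta^{-2}\mathcal U.\label{eq:con}
\end{gather}
Let $z_n$ and $E_n$ be the values of $(3K^2+3b^{-2},K)$ and $E$ at $\phi=\phi_s$, where $\Pi>0$, and set $\tau=0$ there. Assume that $D_n=|z_n-z_*|$, $E_n$ and $\eta$ are small. Constants below depend on $f$ and $V$ but not on $n$.

\emph{One cycle.}
Let $T$ be the transit time of $z_*$. Consider times $\tau\le T+1$, for as long as $E\le1$ and $Y=(\phi,\Pi,b,K)$ stays in a fixed compact neighbourhood of the self-similar orbit. Then $|\sigma|\le2\eta/m$, and $\sigma'$, $K'$, $J$ and $J'$ are bounded. Define the corrected energy
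\[
\hat E=E+\tfrac32K\sigma\sigma'-\sigma J=E+O(\eta).
\]
Equation \eqref{eq:fast} gives
\[
\hat E'=-3K\left(\tfrac12\sigma'^2+\tfrac12\eta^{-2}\sigma\,\mathcal U_\sigma\right)
+\sigma\left[\tfrac32(K'-3K^2)\sigma'+\tfrac32KJ-J'\right].
\]
Since $\frac12\sigma\,\mathcal U_\sigma=\mathcal U+O(\sigma^3)$, this is $\hat E'=-3K\hat E+O(\eta)$. Therefore
\begin{equation}
E(\tau)=\big(b(0)/b(\tau)\big)^3E_n+O(\eta).\label{eq:E}
\end{equation}

The right sides of \eqref{eq:slow} differ from their values at $\sigma=\sigma'=0$, which are the Einstein equations, by $O(|\sigma|+\sigma'^2)=O(E_n+\eta)$. The initial value of $\Pi$ is fixed by \eqref{eq:con} and is bounded away from zero, so it differs from its Einstein value by the same order. By Gronwall's inequality, $Y$ stays within $O(E_n+\eta)$ of the Einstein solution with data $z_n$.

These estimates keep $E<1$ and keep $Y$ in the interior of the chosen neighbourhood. They therefore hold up to $\tau=T+1$. The self-similar orbit first reaches $\phi_s+\Delta$ at $\tau=T$, and does so transversally. Passing to the units of the next cycle, we obtain
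\[
z_{n+1}=P(z_n)+O(E_n+\eta),\qquad
E_{n+1}=\Gamma^2\,(b_{\rm in}/b_{\rm out})^3E_n+O(\eta).
\]

\emph{Iteration.}
We have $b_{\rm out}/b_{\rm in}=\Gamma+O(D_n+E_n+\eta)$, so the coefficient of $E_n$ is close to $\Gamma^{-1}<\theta$. After reducing $r_0$, there is a constant $C$ such that, for $D_n<r_0$ and for $E_n$ and $\eta$ small,
\begin{equation}
D_{n+1}\le\theta D_n+C\left(E_n+\Gamma^{-n}\right),\qquad E_{n+1}\le\theta E_n+C\,\Gamma^{-n}.\label{eq:iter}
\end{equation}
Choose a small $e_0>0$ with $2Ce_0<(1-\theta)r_0$. Then choose a large $n_0$ with $\Gamma^{-n_0}<e_0$ and $C\Gamma^{-n_0}<(1-\theta)e_0$. By \eqref{eq:iter}, if
\begin{equation}
D_n<r_0,\qquad E_n<e_0\label{eq:basin}
\end{equation}
holds at $n=n_0$, it holds for all $n\ge n_0$. The second inequality in \eqref{eq:iter} then gives $E_n\to0$ geometrically, and the first gives $D_n\to0$ geometrically.

The variables $(z,\sigma,\sigma')$ are coordinates for the data on the section $\phi=\phi_s+n_0\Delta$, and \eqref{eq:basin} defines a nonempty open set of them. The flow is transverse to the section, so it sweeps out an open set of initial data. For $f=R$ the same conclusion follows from \eqref{eq:contract} alone, with $\sigma=E=0$.

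\emph{The physical frame.}
In the units of the $n$th cycle,
\[
a=F^{-1/2}b,\qquad \dot a=b'-\tfrac12\gamma b\,\sigma',\qquad \rho=\tfrac12F^3\Pi^2+V,\qquad dt=F^{-1/2}d\tau .
\]
As $n\to\infty$, $\sigma$ and $\sigma'$ tend to zero and $Y$ tends to the self-similar orbit, uniformly over the cycle. The physical duration of the cycle is $\Gamma^n(T+o(1))$. Summing, the $n$th section is crossed at the time $\Gamma^n[T/(\Gamma-1)+o(1)]$, in agreement with the origin of time chosen for $a_*$. This proves (ii).

The solution exists for all later times, and $\sigma\to0$ gives $R\to0$, so it is regular. Its scale factor is bounded below. Hence $\int^\infty a\,dt$ and $\int^\infty(1+c^2/a^2)^{-1/2}dt$ diverge for every $c$, and null and timelike geodesics are future complete. This proves (i).

\subsection{Hysteresis Loop and the Arrow of Time}

Since $a_*(\Gamma t_*)>a_*(t_*)$, the time $t_*^+$ lies strictly between the bounce and the next turnaround. Hence $\dot a_*(t_*^+)>0$. By (ii), $a$ has local maxima $t_n$ with $\Gamma^{-n}t_n\to t_*$. After a contraction and a bounce, it regains the value $a(t_n)$ at times $t_n^+$ with $\Gamma^{-n}t_n^+\to t_*^+$. Oscillations of $\sigma$ may split a maximum into several nearby ones, and any of them can serve as $t_n$.

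We have $\Gamma^{-n}a(t_n)\to a_*(t_*)$, which gives the first limit in \eqref{eq:main}. The Friedmann equation of the limiting solution is $a_*^2\rho_*=3(1+\dot a_*^2)$. With \eqref{eq:W} and (ii), it gives
\[
\frac{W_n}{a(t_n)}=-a(t_n)^2\left[\rho(t_n^+)-\rho(t_n)\right]\longrightarrow
-3\left[\dot a_*(t_*^+)^2-\dot a_*(t_*)^2\right]=-3\,\dot a_*(t_*^+)^2 .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
The work from one turnaround to the next is, in the same way, $-3(\Gamma-1)a(t_n)(1+o(1))$. This agrees with the known relation between work and the growth of the maxima \cite{KSS,ST}. Its sign is forced by stability.

\begin{proposition}\label{prop:arrow}
Let a smooth $V$ obey \eqref{eq:Vscale} for some $\Gamma>0$, and define $P$ as above in closed Einstein gravity. At any fixed point, the Jacobian of $P$ has determinant $\Gamma^{-2}$. A self-similar cycle with positive work between corresponding turnarounds is therefore unstable, and a linearly attracting one has negative work.
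\end{proposition}

\begin{proof}
In the variables $(\phi,\dot\phi,H)$, the flow \eqref{eq:KG}, \eqref{eq:GR} has divergence $-5H$. It preserves the volume $a^5\,d\phi\,d\dot\phi\,dH$, whose flux through a section of constant $\phi$ is $a^5\,d\rho\,dH$. The transit thus has determinant $\Gamma^{-5}$, while $\det S=\Gamma^3$. At a turnaround $\rho a^3=3a$, so the work over one period is $-3(\Gamma-1)a$. It is negative exactly when the determinant is less than one, and positive exactly when the determinant exceeds one.
\end{proof}

For self-similar cycles, this proves the instability of shrinking cycles that was observed numerically, in a different model, in \cite{SST}. The contraction of phase-space volume in scale-free variables is an instance of a general mechanism discussed in \cite{Sloan}.

\section{Summary of Cosmological Outcomes}

Table~\ref{tab} compares the three classes of models.

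\begin{table}[h]
\centering
\caption{Hysteresis with the back-reaction of the scalar field included.}\label{tab}
\small
\begin{tabular}{|l|c|c|c|}
\hline
&\textbf{Symmetric bounces}&\textbf{Flat or open}&\textbf{Closed, self-similar}\\
\hline
Theory&any smooth $f$&any stable $f$&any stable $f$\\
Potential&arbitrary&arbitrary&reconstructed, positive\\
Solutions&all with even $a(t)$&all regular ones&an open set\\
Outcome&$W=0$ on $[-t,t]$&cycling ends&$a(t_n),\,-W_n\sim\mathrm{const}\cdot\Gamma^n$\\
Statement&Proposition~\ref{prop:even}&Theorem~\ref{thm:nogo}&Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{table}

The scope of Theorem~\ref{thm:main} is as follows.
\begin{itemize}
\item \textbf{Potential.} The potential contains narrow wells, and we make no corresponding claim for quadratic or quartic potentials. Exact tuning is unnecessary, because an attracting fixed point persists under $C^2$-small changes of $V$ on a period that preserve \eqref{eq:Vscale}.
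\item \textbf{Perturbations.} Attraction is proved nonlinearly, within homogeneous and isotropic cosmology. We do not treat inhomogeneous or anisotropic perturbations, and we do not estimate the size of the basin.
\item \textbf{Mechanism.} The bounces are supported by spatial curvature, and the higher-curvature corrections fade with time. By Theorem~\ref{thm:nogo}, stable corrections cannot sustain unending cycles without positive curvature.
\item \textbf{Direction of time.} The results concern the future, and we do not claim past completeness. The equations are reversible and produce no entropy. The arrow of time consists in the stability of growing cycles and the instability of their time reverses.
\end{itemize}

\section*{Conclusion}

A stable $f(R)$ theory with a canonical scalar field admits regular solutions with infinitely many cycles, for some potential, if and only if the universe is closed. The time-symmetric bounces in which hysteresis was previously reported do no net work once the gravitational equations are imposed. In flat and open universes, the monotonic quantity $\rho/K$ brings the cycles to an end for every potential.

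In closed universes, every cyclic profile is arbitrarily close to an attractor for a suitable smooth positive potential, and one potential serves all stable theories. An open set of solutions then bounces forever, grows asymptotically by a fixed factor per cycle, and does the negative work given by \eqref{eq:main}. Whether such cycles can also be made stable against inhomogeneous perturbations remains open.

\end{document}
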